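# A short proof of asymptotic normality in functional single index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Wang (2011) estimate the direction in a functional single-index model by an iterated local linear method, and state that the estimator is $\sqrt n$-consistent and asymptotically normal. We give a short, self-contained proof for longitudinal and for time-invariant covariates. It uses one integration-by-parts bound and only second moments of the errors. The published statement cannot be proved as printed: its covariance is incorrect, and its bandwidth condition is too weak. We give a counterexample to each and prove the corrected theorem, which includes the optimal bandwidth for the link function.

## 1. Introduction

In a single-index model, a response depends on its covariates through one linear combination. For a response observed over time, Jiang and Wang (2011), hereafter JW, proposed
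$$Y(t)=\mu(t,\beta_0^TZ(t))+\epsilon(t),\qquad E\{\epsilon(t)\mid Z(t)\}=0, \tag{1.1}$$
with an unknown bivariate link $\mu$ and an unknown unit vector $\beta_0\in\mathbb R^p$, $p\ge2$.

For independent data, Härdle, Hall and Ichimura (1993) showed that the index can be estimated at the $\sqrt n$ rate without undersmoothing. Xia, Tong, Li and Zhu (2002) introduced refined minimum average variance estimation (rMAVE), and Xia (2006) found its limit law. Kong and Xia (2008) treated a quantile version through uniform Bahadur expansions. Chen, Li, Liang and Wang (2015) studied longitudinal data with a univariate link and a different estimator. JW adapted rMAVE to (1.1), and their Theorem 3.1 asserts asymptotic normality. Their argument expands each local coefficient and then sketches the evaluation of six multiple sums. We know of no other proof for this estimator.

Our aim is a complete and simpler proof. The printed theorem is false, so we prove it with three corrections.

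1. The expectation that defines their matrix $G(z)$ must be conditional on time and index.
2. The within-subject factor $(EN-1)/EN$ must be $E\{N(N-1)\}/(EN)^2$, where $N$ is the number of observations on a subject.
3. The condition $nE(N)h^2\to\infty$ must be strengthened. We use $nE(N)h^4\to\infty$, and no smaller exponent suffices.

We also state some regularity conditions that JW leave implicit.

The proof has two main ingredients. First, we subtract tangent planes from both $Y$ and $Z$, so that all but three terms of the score have one common, negligible order. This is the partialling-out idea of Robinson (1988), used locally. Second, we bound local averages simultaneously over all smooth test functions. This one bound handles uniformity in $\beta$, the random centres of the local fits, and the average over those centres. It is the Koksma–Hlawka inequality in integrated form (Hlawka, 1961; Zaremba, 1968); Riedel (2018) applies Koksma's inequality to kernel smoothers for another purpose. The recursion that halves the error at each step is that of Xia (2006) and JW.

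Section 2 describes the estimator, Section 3 derives the theorem from two expansions, and Section 4 gives the counterexamples. Section 5 records what remains open. The assumptions and the remaining proofs are in the appendices.

## 2. Methodology

### 2.1. Estimation

Subject $i$ supplies $(T_{ik},Z_{ik},Y_{ik})$ for $k\le N_i$. We write $a,b$ for pairs $(i,k)$ and put $M=\sum_{i=1}^nN_i$. For a unit vector $\beta$, let $X_a^\beta=(T_a,\beta^TZ_a)$ and $X_a=X_a^{\beta_0}$.

The bandwidths are $h_t$ and $h_z=h$. For $x=(t,u)$, the symbol $x/h$ means $(t/h_t,u/h_z)$, and $K_h(x)=K(x/h)/(h_th_z)$. The weights are
$$w_{ab}=K_h(X_a^\beta-X_b^\beta)\Big/\sum_{a'}K_h(X_{a'}^\beta-X_b^\beta).$$
At each centre $b$, regress $Y_a$ on an intercept and $X_a^\beta-X_b^\beta$ with weights $w_{ab}$. Let $\hat d_b$ be the slope in the index and $R_{ab}$ the residuals. Define
$$S(\beta)=\frac1M\sum_{a,b}w_{ab}\hat d_bR_{ab}(Z_a-Z_b),\qquad D(\beta)=\frac1M\sum_{a,b}w_{ab}\hat d_b^2(Z_a-Z_b)(Z_a-Z_b)^T.$$
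The normal equations of the local fits give $\beta^TS(\beta)=0$.

### 2.2. Algorithm

An rMAVE step holds the weights and local coefficients fixed, minimizes the total weighted squared residual over the direction, and normalizes. It is therefore the map
$$\Phi(\beta)=\frac{\beta+D^{-1}S}{|\beta+D^{-1}S|},\qquad \hat\beta_{(m+1)}=\Phi(\hat\beta_{(m)}).$$
JW take $\hat\beta$ to be the limit of these iterates. We allow $\hat\beta$ to be any of the following:

- any limit point of the iterates;
- an iterate $\hat\beta_{(m_n)}$ with $m_n\to\infty$;
- the output when the iteration stops at a tolerance $o(n^{-1/2})$.

## 3. Asymptotic results

A dot denotes differentiation in the index coordinate, and a prime marks a second observation on the same subject. Put
$$\rho(x)=E(Z\mid X=x),\quad U=Z-\rho(X),\quad \psi=\dot\mu(X)U\epsilon,\quad H=E\{\dot\mu(X)^2UU^T\}.$$
Let the columns of $\Pi$ be an orthonormal basis of $\beta_0^\perp$. Since $H\beta_0=0$, the Moore–Penrose inverse of $H$ is $H^+=\Pi(\Pi^TH\Pi)^{-1}\Pi^T$. Let $\bar\psi=M^{-1}\sum_a\psi_a$, and let $\mathcal B_n(L)$ be the set of unit vectors within $L/\sqrt n$ of $\beta_0$.

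Under assumptions R.1–R.5 of Appendix A, we have $\bar\psi=O_p(n^{-1/2})$ and $nh^2\to\infty$. Appendix B shows that, for each $L$ and uniformly on $\mathcal B_n(L)$,
$$S(\beta)=\bar\psi-H(\beta-\beta_0)+o_p(n^{-1/2}), \tag{3.1}$$
$$J^TD(\beta)J=\operatorname{diag}\{E\dot\mu(X)^2,\ 2\Pi^TH\Pi\}+o_p(1),\qquad J=(\beta/h,\ \Pi). \tag{3.2}$$

The first entry of $J^TS$ is zero. Hence
$$D^{-1}S=J(J^TDJ)^{-1}J^TS=s\beta+\tfrac12H^+S+o_p(n^{-1/2}),\qquad s=o_p(n^{-1/2}/h)=o_p(1).$$
Dividing $\beta+D^{-1}S$ by $1+s$ gives $\beta+\frac12H^+S+o_p(n^{-1/2})$. This vector has length $1+o_p(n^{-1/2})$, because $\beta^TH^+S=O_p(n^{-1})$. Also $H^+H(\beta-\beta_0)=\beta-\beta_0+O(n^{-1})$. With $\beta^*=\beta_0+H^+\bar\psi$, we obtain
$$\Phi(\beta)-\beta^*=\tfrac12(\beta-\beta^*)+o_p(n^{-1/2}). \tag{3.3}$$

As JW do, assume that $\hat\beta_{(0)}-\beta_0=O_p(n^{-1/2})$. Let $\varrho_n$ be the supremum of the remainder in (3.3) over $\mathcal B_n(3L)$. For large $L$ and $n$, with probability as close to one as we wish, both $\hat\beta_{(0)}$ and $\beta^*$ are within $L/\sqrt n$ of $\beta_0$, and $\varrho_n\le L/\sqrt n$. By induction, every iterate then stays within $2L/\sqrt n$ of $\beta^*$, and hence in $\mathcal B_n(3L)$. Summing the geometric series gives
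$$\sup_m\big|\hat\beta_{(m)}-\beta^*-2^{-m}(\hat\beta_{(0)}-\beta^*)\big|\le2\varrho_n=o_p(n^{-1/2}).$$
Thus $\hat\beta=\beta^*+o_p(n^{-1/2})$ for each choice of $\hat\beta$ in Section 2.2.

Finally, $\sqrt n\,\bar\psi=\{1+o_p(1)\}n^{-1/2}\sum_i\Psi_i$, where the vectors $\Psi_i=(EN)^{-1}\sum_{k\le N_i}\psi_{ik}$ are i.i.d. and centred, with covariance
$$\Sigma_n^*=\frac{1}{EN}E(\psi\psi^T)+\frac{E\{N(N-1)\}}{(EN)^2}E(\psi\psi'^T). \tag{3.4}$$
We have $|\Psi_i|^2\le(N_i/EN)^2\,N_i^{-1}\sum_k|\psi_{ik}|^2$. Averages of copies of an integrable variable are uniformly integrable, and $N_i$ is independent of the $\psi_{ik}$. Under R.6, therefore, $|\Psi_i|^2$ is uniformly integrable and Lindeberg's theorem applies. This gives the main result.

**Theorem 3.1.** *Assume R.1–R.5 and $\hat\beta_{(0)}-\beta_0=O_p(n^{-1/2})$. With probability tending to one all iterates are well defined, and*
$$\hat\beta-\beta_0=H^+\bar\psi+o_p(n^{-1/2}).$$
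*If R.6 also holds, then*
$$\sqrt n(\hat\beta-\beta_0)\xrightarrow{\ \mathcal D\ }N_p(0,\ H^+\Sigma^*H^+),\qquad \Sigma^*=\lim\Sigma_n^*.$$

In the notation of JW, $U=-\nu_{\beta_0}$. Their $\tilde G$ becomes $H$ once the expectation in $G(z)$ is conditioned on time and index. Their $\Sigma^*$ has $(EN-1)/EN$ in place of the second factor in (3.4), and the two factors agree only when $N$ is constant.

## 4. Counterexamples

Take $p=2$ and $N\equiv1$. Let $T$ be uniform on $[0,1]$, let $Z$ be the first two coordinates of a uniform point on the unit sphere in $\mathbb R^3$, and let $\epsilon\sim N(0,1)$, all independent.

For every unit $\beta$, the index $u=\beta^TZ$ is uniform on $[-1,1]$. Given $u$, the orthogonal coordinate $v$ is symmetric with variance $(1-u^2)/2$. For a polynomial link, assumptions A.2–A.6 of JW hold.

### 4.1. The covariance

Let $\mu(t,u)=u^2$ and $h_t=h_z=n^{-1/6}$, so that A.1 and R.1–R.6 hold. In the direction orthogonal to $\beta_0$, we have $H=\Sigma^*=E(4u^2v^2)=4/15$. By Theorem 3.1, the limiting variance is $15/4$.

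The matrix of JW has the value $\tilde G=\frac12E\{4u^2(\frac13+v^2)\}=16/45$ in this direction, so their formula gives $135/64$. This is smaller even than the information bound $15/4$ for the model with known link.

### 4.2. The bandwidth

The error in the fitted slopes has variance of order $(Mh^4)^{-1}$. When this does not vanish, a term quadratic in the errors is no longer negligible. Cattaneo, Crump and Jansson (2014) found the same mechanism for average derivative estimators.

**Proposition 4.1.** *Let $\mu(t,u)=u$ and $h_t=h_z=h$, with $nh^3\to\infty$ and $nh^4\to0$. Then A.1–A.6 of JW hold, but for every $L$,*
$$\liminf_n P\{\Phi\text{ has no fixed point in }\mathcal B_n(L)\}\ge1/60.$$
*Hence no sequence of fixed points is $\sqrt n$-consistent.*

The proof is in Appendix C. It plays no part in the proof of Theorem 3.1.

## 5. Discussion and conclusions

The proof uses no exponential inequality, truncation, chaining or trimming. It imposes smoothness only at $\beta_0$, and it needs only the marginal mean condition in (1.1).

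Our bandwidth range contains the regime $nE(N)h^6\asymp1$ that JW use to estimate the link. Their own argument tacitly requires that regime: step (iii) of their Appendix B treats local averages of the errors as $O_p(h^2)$, whereas their size is $(Mh^2)^{-1/2}$.

We have not determined what happens when $nE(N)h^4$ tends to a positive constant, or whether a weaker condition suffices when $EN\to\infty$. We also do not prove that the iterates converge exactly; the theorem does not need this.

## Appendix A: Assumptions

Each subject has an exchangeable sequence $(T_{ik},Z_{ik},\epsilon_{ik})_{k\ge1}$ in which each time $T_{ik}$ is independent of all the other triples. These sequences are i.i.d. across subjects, and their law does not depend on $n$. The counts $N_i\ge1$ are i.i.d. and independent of the sequences, and their law may depend on $n$. The covariate is bounded, and $E(\epsilon\mid T,Z)=0$.

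The kernel is a compactly supported density, even in each argument and positive at the origin, with $\int y_1^2K=\int y_2^2K=1$. It has bounded derivatives; orders up to $p+4$ are used.

- **R.1** $h_t\asymp h\to0$, $nE(N)h^4\to\infty$ and $nE(N)h^6=O(1)$.
- **R.2** $EN^2=O\{(EN)^2\}$.
- **R.3** The support $\mathcal X$ of $X$ is the closure of a bounded Lipschitz domain, such as a rectangle. The density $f$ of $X$ is Lipschitz and bounded away from zero on $\mathcal X$.
- **R.4** The functions $\mu$ and $\rho$ extend to $C^2$ and $C^1$ functions on $\mathbb R^2$, respectively, and $H$ has rank $p-1$.
- **R.5** $E(\epsilon^2\mid X)$ is bounded, and one of the following holds.
  - (a) The density of $(X,X')$ and $E(\epsilon^2\mid X,X')$ are bounded, and $E(N)h^2=O(1)$.
  - (b) The covariate is time invariant, and $E(N)h=O(1)$.
- **R.6** $(N/EN)^2$ is uniformly integrable, and $\Sigma_n^*$ converges.

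R.1 is the corrected form of A.1 in JW, R.2 is their A.2, and R.3–R.4 correspond to A.3–A.4. R.5 states the moment bounds for which they use A.5–A.6, or A.1′ and A.6′ in case (b).

JW do not list conditions on the boundary, on the moments of $\epsilon$, on $\rho$ or on the rank. Their argument does, however, use error variances, differentiate $\rho$ and invert $\tilde G$ on $\beta_0^\perp$. R.6 serves only for the central limit theorem for $\bar\psi$, and it is automatic when the law of $N$ is fixed.

## Appendix B: Proofs of (3.1) and (3.2)

By R.2, $M/(nEN)\to1$ in probability and $\sum N_i^2=O_p(M^2/n)$. We condition on the counts, and so treat them as constants with $M\asymp nEN$ and $\sum N_i^2\le CM^2/n$. For any function $F$ of one observation, it follows that
$$\operatorname{var}\Big(M^{-1}\sum_aF_a\Big)\le C\,EF^2/n. \tag{B.1}$$
Put $\kappa=(Mh^2)^{-1/2}$ and $\lambda=(nh^2)^{-1/2}$. By R.1 and R.5,
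$$\kappa=o(h),\quad \kappa\le\lambda\to0,\quad h^2+n^{-1/2}=O(\kappa),\quad h\kappa\le n^{-1/2},\quad \lambda\kappa=o(n^{-1/2}).$$
For $\beta\in\mathcal B_n(L)$, write $\delta=\beta-\beta_0$, which is $O(h\lambda)$.

Tile the plane with $h_t\times h_z$ rectangles, and call the $O(h^{-2})$ rectangles that meet $\mathcal X$ *cells*. A cell $Q$ has centre $x_Q$. Let $Q^*$ be a fixed dilate of $Q$, large enough that a kernel window centred in $Q$, for any $\beta\in\mathcal B_n(L)$, contains only observations with $X_a\in Q^*$. A point is *interior* if it lies outside a boundary strip of suitable width $O(h)$; the strip has probability $O(h)$. All $O(\cdot)$ constants are nonrandom and uniform in $\beta$, the cell and the centre.

### Proof of (3.1)

**Step 1: local averages.** For a centre with $X_b\in Q$, put $y=(X_a^\beta-X_b^\beta)/h$ and $\phi=(1,y^T)^T$, and define
$$\langle F\rangle=M^{-1}\sum_aK_h(X_a^\beta-X_b^\beta)F_a,\qquad \overline F(x)=E\{K_h(X-x)F\}.$$
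In $\overline F$, we read $y$ as $(X-x)/h$ and treat $Z_b$, if it appears, as a constant.

Let $\Gamma=\langle\phi\phi^T\rangle$, $\bar\Gamma=\overline{\phi\phi^T}$, $\bar f=\bar\Gamma_{11}$ and $\mathbf e=(0,0,1)^T$. The domain satisfies an interior cone condition and $K(0)>0$, so the eigenvalues of $\bar\Gamma$ are bounded away from zero on $\mathcal X$. At interior points, $\bar\Gamma=fI+O(h)$.

Let $r$ and $\tilde r$ be the remainders of the tangent-plane approximations at $x_Q$ to $\mu(X)$ and $\rho(X)$. On $Q^*$ we have $r=O(h^2)$ and $|\tilde r|\le\omega$, for some positive $\omega=o(h)$. On $Q\cap\mathcal X$, define the bounded nonrandom functions
$$c_0=\{\dot\mu(x_Q)+h^{-1}\mathbf e^T\bar\Gamma^{-1}\overline{\phi r}\}/\bar f,\qquad c_1=\bar\Gamma^{-1}\mathbf e/\bar f,\qquad c_2=c_0\,\dot\mu(x_Q)\,\overline{UU^T}.$$
At interior points,
$$fc_0=\dot\mu+O(h),\qquad fc_1=\mathbf e/f+O(h). \tag{B.2}$$

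Let $V$ range over the entries of $1$, $U$, $r/h^2$, $Ur/h^2$, $\tilde r/\omega$ and $(1_Qc_j)(X)$, $j=0,1,2$. With $\Delta$ from Lemma D.1, attach two variables to each cell:
$$\alpha=\lambda+\omega+\sum_V\Delta(V),\qquad \gamma=\kappa+\sum_V\Delta(V\epsilon).$$
Neither depends on $\beta$. The lemma gives, uniformly over cells,
$$\|\gamma\|_2\le C\kappa=o(h),\qquad \|\alpha\gamma\|_2\le C(\lambda+\omega)\kappa=o(n^{-1/2}).$$

Since $E\sum_Q\Delta(V)^2\le C\kappa^2/h^2\to0$, we have $\max_Q\alpha=o_p(1)$. We work on the event that this maximum is small. Each $Q^*$ then contains $O(Mh^2)$ observations. Thus an error of order $\alpha\gamma(1+\gamma/h)$ at each centre changes $S$ by at most
$$Ch^2\sum_Q\alpha\gamma(1+\gamma/h)=o_p(n^{-1/2}), \tag{B.3}$$
by the Cauchy–Schwarz inequality. We call such errors *negligible*.

Let $P$ be a polynomial in $(y,Z_a,Z_b)$. Viewed as a test function in Lemma D.1, $K(y)P$ has bounded norm, and replacing $\beta$ by $\beta_0$ changes it by $O(\lambda)$ in norm. Since $E(\epsilon\mid T,Z)=0$, the lemma gives
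$$\langle PV\rangle=\overline{PV}(X_b)+O(\alpha),\qquad \langle PV\epsilon\rangle=\langle PV\epsilon\rangle_{\beta=\beta_0}+O(\lambda\gamma)=O(\gamma). \tag{B.4}$$
In particular, $\Gamma^{-1}=\bar\Gamma^{-1}+O(\alpha)$, so all the local fits exist.

**Step 2: one centre.** Subtract from $Y_a$ and $Z_a$ the tangent planes of $\mu$ and $\rho$ at $x_Q$, evaluated at $X_a^\beta$. What remains is exactly
$$\tilde Y=\epsilon+r-\dot\mu(x_Q)\delta^TZ,\qquad \tilde Z=U+\tilde r-\dot\rho(x_Q)\delta^TZ.$$
Put $\theta=\Gamma^{-1}\langle\phi\tilde Y\rangle$. A local linear fit reproduces affine functions of $X^\beta$, and its residuals are orthogonal to them. Hence $\hat d_b=\dot\mu(x_Q)+\mathbf e^T\theta/h$, and centre $b$ contributes to $MS$ the amount
$$\frac{\hat d_b}{\langle1\rangle}\Big\{\langle\tilde Z\tilde Y\rangle-\langle\tilde Z\phi^T\rangle\theta\Big\}. \tag{B.5}$$

Define
$$A(x)=\frac1M\sum_aK_h(X_a-x)\,\phi\Big(\frac{X_a-x}{h}\Big)\epsilon_a,\qquad B(x)=\frac1M\sum_aK_h(X_a-x)U_a\epsilon_a.$$
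For the rest of this step, functions of $x$ are evaluated at $X_b$. By (B.4), $\theta=O(\gamma)$ and $\theta=\bar\Gamma^{-1}(A+\overline{\phi r})+O\{\alpha(h+\gamma)\}$. The first factor in (B.5) is therefore
$$c_0+h^{-1}c_1^TA+O\{\alpha(1+\gamma/h)\}=O(1+\gamma/h).$$

Next, $E(U\mid X)=0$ and (B.4) give
$$\langle\tilde Z\phi^T\rangle=O(\alpha),\quad \langle\tilde Zr\rangle=O(h^2\alpha),\quad \langle\tilde Z\epsilon\rangle=B+O(\alpha\gamma),\quad \langle\tilde ZZ^T\rangle=\overline{UU^T}+O(\alpha).$$
Since $h^2+|\delta|=O(\gamma)$, the second factor in (B.5) is
$$B-\dot\mu(x_Q)\overline{UU^T}\delta+O(\alpha\gamma)=O(\gamma).$$
Multiply the two factors, and note that $|A||\delta|/h=O(\lambda\gamma)$. Up to a negligible error, (B.5) equals
$$c_0B-c_2\delta+h^{-1}(c_1^TA)B.$$

**Step 3: the average over centres.** For $x\in Q$, the sums $A(x)$ and $B(x)$ involve only observations in $Q^*$, so restrict them to those observations. Apply Lemma D.1 with derivatives of $K\phi$ and $K$ as test functions. It shows that $A$ and $B$, as functions of $(x-x_Q)/h$, have norm $O(\gamma)$. Their products therefore have norm $O(\gamma^2)$.

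The lemma holds for all test functions at once, including those that depend on the data. Apply it again, now with the weights $1_Qc_j$ and the test functions $B$, $1$ and $AB^T$. This replaces the sum over centres in $Q$ by an integral, at a cost $O\{h^2\alpha\gamma(1+\gamma/h)\}$. By (B.3),
$$S(\beta)=\int fc_0B-\Big(\int fc_2\Big)\delta+\frac1h\int f\,(c_1^TA)B+o_p(n^{-1/2}). \tag{B.6}$$
The three integrals are over $\mathcal X$, and none depends on $\beta$.

**Step 4: the three integrals.** The first integral equals $M^{-1}\sum_a\{K_h*(fc_0)\}(X_a)U_a\epsilon_a$. By (B.2), $K_h*(fc_0)\to\dot\mu$ boundedly and almost everywhere on $\mathcal X$. By (B.1) and dominated convergence, the integral is $\bar\psi+o_p(n^{-1/2})$. Interchanging integration and expectation in the same way gives $\int fc_2\to H$.

It remains to show that the third term is $o_p(n^{-1/2})$. Split $A=\sum_iA_i$ and $B=\sum_jB_j$ by subject, and put $I_{ij}=\int f(c_1^TA_i)B_j$.

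*Different subjects.* For $i\ne j$, $I_{ij}$ has mean zero given either subject. Terms belonging to different unordered pairs are therefore orthogonal, as in Hoeffding (1948). By (D.1), $\sup_x\sum_iE|A_i(x)|^2\le C\kappa^2$. Also $\int|B_j|\le CM^{-1}\sum_k|\epsilon_{jk}|$. The Cauchy–Schwarz inequality and independence give
$$E\Big|\sum_{i\ne j}I_{ij}\Big|^2\le2\sum_{i\ne j}E|I_{ij}|^2\le C\kappa^2\sum_jE\Big(\int|B_j|\Big)^2\le C\kappa^2/n.$$
These terms contribute $O_p(n^{-1/2}\kappa/h)=o_p(n^{-1/2})$.

*The same subject.* We have $I_{ii}=M^{-2}\sum_{k,l}\Lambda(X_{ik},X_{il})\epsilon_{ik}U_{il}\epsilon_{il}$, where
$$\Lambda(x',x'')=\int f(x)\,c_1(x)^T\phi\Big(\frac{x'-x}h\Big)K_h(x'-x)K_h(x''-x)\,dx.$$
This function is $O(h^{-2})$, and it vanishes unless $|x'-x''|\le Ch$.

It is $O(h^{-1})$ if $x'$ is interior and $x',x''$ have the same index coordinate. Indeed, by (B.2) we may replace $f(x)c_1(x)$ by $\mathbf e/f(x')$ at that cost, and the resulting integrand is odd in the index coordinate of $x'-x$. The boundary strip has probability $O(h)$, so
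$$E\{|\Lambda(X,X)|\epsilon^2\}\le C/h,\qquad E|\Lambda(X,X')\epsilon\epsilon'|\le C.$$
For the second bound, use $2|\epsilon\epsilon'|\le\epsilon^2+\epsilon'^2$. In case R.5(a), the event $|X-X'|\le Ch$ supplies a factor $h^2$. In case R.5(b), the indices coincide, and the independent second time supplies a factor $h$. Hence
$$h^{-1}E\Big|\sum_iI_{ii}\Big|\le\frac C{Mh^2}+\frac C{nh}=C(\kappa^2+\lambda n^{-1/2})=o(n^{-1/2}).$$
Substitution in (B.6) proves (3.1). ∎

### Proof of (3.2)

Put $\chi=J^T(Z_a-Z_b)=(y_2,(Z_a-Z_b)^T\Pi)^T$, so that
$$J^TDJ=M^{-1}\sum_b\hat d_b^2\,\langle\chi\chi^T\rangle/\langle1\rangle.$$
By Step 2, $\hat d_b=\dot\mu(X_b)+O(h+\gamma/h)$. The average of $(\gamma/h)^2$ over centres is $O_p(\kappa^2/h^2)=o_p(1)$. By (B.4) and then (B.1), $J^TDJ$ differs by $o_p(1)$ from
$$E\{\dot\mu(X^\circ)^2\,\bar f(X^\circ)^{-1}K_h(X-X^\circ)\,\chi\chi^T\}.$$
Here $\circ$ marks an independent observation, which plays the role of the centre.

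On the support of the kernel, $Z-Z^\circ=U-U^\circ+O(h)$. All cross terms among $y_2$, $U$ and $U^\circ$ have expectation zero. The term in $y_2^2$ tends to $E\dot\mu(X)^2$, the term in $U^\circ U^{\circ T}$ equals $H$, and the term in $UU^T$ tends to $H$ as in Step 4. ∎

## Appendix C: Proof of Proposition 4.1

At a fixed point, $D^{-1}S=s\beta$ for some scalar $s$. Then $0=\beta^TS=s\beta^TD\beta$, so $S=0$. It therefore suffices to rule out zeros of $S$.

Here $\lambda=\kappa$, $n^{-1/2}=o(\kappa^2)$ and $\kappa^2=o(h)$. Lemma D.1 gives $E\Delta(1)^4\le C\kappa^4$, so $\max_Q\Delta(1)=O_p(\kappa/\sqrt h)=o_p(1)$. Thus local averages of smooth functions of $(y,Z)$ are uniformly consistent. With probability tending to one, all the matrices $\Gamma^{-1}$ are bounded and each $Q^*$ contains $O(nh^2)$ points. We work on this event.

*Reduction to a quadratic form.* Parametrize $\mathcal B_n(L)$ by the angle $\vartheta$ from $\beta_0$, which ranges over an interval of length $O(n^{-1/2})$. Then $Y=u\cos\vartheta-v\sin\vartheta+\epsilon$.

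Write $\hat d_b=\sum_a\ell_{ab}Y_a$. Let $q_{ab}$ be $w_{ab}$ times the residual of $v_a$ from its local linear fit at $b$. The component of $S$ orthogonal to $\beta$ is
$$S_\perp=n^{-1}\sum_b\Big(\sum_a\ell_{ab}Y_a\Big)\Big(\sum_cq_{cb}Y_c\Big).$$
The weights satisfy $\ell_{ab}=O(n^{-1}h^{-3})$ and $q_{ab}=O(n^{-1}h^{-2})$. They vanish unless $|X_a-X_b|\le Ch$, and each derivative in $\vartheta$ costs a factor $h^{-1}$.

Put $\mathsf A_{ac}=n^{-1}\sum_b\ell_{ab}q_{cb}$. For $j\le2$, the $j$th derivative of $\mathsf A$ has entries $O(n^{-2}h^{-3-j})$, with $O(nh^2)$ nonzero entries in each row and column. Its Frobenius norm is thus $O(\kappa^2h^{-j})$. Since $\sum_a\ell_{ab}u_a=1$ and $\sum_cq_{cb}u_c=0$,
$$S_\perp=\epsilon^T\mathsf A\epsilon+\mathsf l^T\epsilon+O(n^{-1/2}),$$
where $\mathsf l$ depends only on the design, with entries $O(n^{-1})$ and derivatives $O(n^{-1}h^{-1})$.

Let $\tau=\operatorname{tr}\mathsf A$ and $F=\epsilon^T\mathsf A\epsilon-\tau$. Condition on the design, and bound each oscillation in $\vartheta$ by the integral of the absolute derivative. This gives $\sup|\mathsf l^T\epsilon|=O_p(n^{-1/2})$ and $\sup|F(\vartheta)-F(0)|=O_p(\kappa^3)$.

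*The trace.* Since $\tau''=O(\kappa^2h^{-3})$, $\tau$ differs from its linear interpolant between the two endpoints by $O\{\kappa^2/(nh^3)\}=o(\kappa^2)$. At each endpoint, $\tau=\sum_ct_cv_c$, where the $t_c$ depend only on the $(T_a,u_a)$ and are uniformly $O_p(n^{-2}h^{-3})$. Given the $(T_a,u_a)$, the $v_c$ are independent, centred and bounded. So $\tau=O_p(\kappa^3)$ at both endpoints. Altogether,
$$\sup_\vartheta|S_\perp(\vartheta)-F(0)|=o_p(\kappa^2).$$

*The size of $F(0)$.* Take $\vartheta=0$ and write $y_{ab}=(X_a-X_b)/h$. Uniformly in the interior, where $f=1/2$,
$$\ell_{ab}=\frac{2K(y_{ab})}{nh^3}\{y_{ab,2}+o_p(1)\},\qquad q_{cb}=\frac{2K(y_{cb})}{nh^2}\{v_c+o_p(1)\}.$$
Averaging over $b$ gives $\mathsf A_{ac}=2n^{-2}h^{-3}\{k(y_{ac})v_c+o_p(1)\}$, where $k(y)=y_2(K*K)(y)/2$. The function $k$ is odd and nonzero, so
$$\mathsf A_{ac}+\mathsf A_{ca}=2n^{-2}h^{-3}\{k(y_{ac})(v_c-v_a)+o_p(1)\}.$$
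For $X_a\in[\frac14,\frac34]\times[-\frac12,\frac12]$, the local average $(nh^2)^{-1}\sum_ck(y_{ac})^2(v_c-v_a)^2$ is uniformly bounded below, with probability tending to one. Therefore $\|\mathsf A+\mathsf A^T\|_F^2\ge c\kappa^4$ with probability tending to one, for some $c>0$.

Given the design, $F(0)$ is a centred Gaussian quadratic form with variance $\sigma^2=\frac12\|\mathsf A+\mathsf A^T\|_F^2$ and fourth moment at most $15\sigma^4$. The Paley–Zygmund inequality shows that $F(0)^2\ge\sigma^2/2$ with conditional probability at least $1/60$. On that event, up to a set of vanishing probability, $S_\perp$ has no zero in $\mathcal B_n(L)$. ∎

## Appendix D: Auxiliary results

We keep the conditioning and notation of Appendix B. Fix a cell $Q$ and put $\xi=((X-x_Q)/h,\,Z)\in\mathbb R^{p+2}$. When $X\in Q^*$, this vector lies in a fixed compact box. Let $\mathcal K$ be a fixed larger box.

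For a smooth function $g$ on $\mathcal K$, the *norm* $\|g\|_*$ is the largest supremum of $|g|$ and of its mixed derivatives taken at most once in each variable. Call $W$ a *weight* if $W=V$ or $W=V\epsilon$, where $V$ is a nonrandom function of $(T,Z)$ with $|V|\le C$ on $\{X\in Q^*\}$. Put
$$\nu_W(g)=\frac1{h_th_z}\Big[\frac1M\sum_aW_a1_{Q^*}(X_a)g(\xi_a)-E\{W1_{Q^*}(X)g(\xi)\}\Big].$$

**Lemma D.1.** *Assume R.2, R.3, R.5, $h_t\asymp h\to0$ and $\kappa\le1$. There are random variables $\Delta(W)\ge0$ such that, for all $g$ simultaneously,*
$$|\nu_W(g)|\le C\|g\|_*\,\Delta(W).$$
*Uniformly over cells, for every weight $W$ and every bounded weight $V$ as above,*
$$\|\Delta(W)\|_2\le C\kappa,\qquad \|\Delta(V)\Delta(W)\|_2\le C\lambda\kappa.$$

*Proof.* After multiplying by a fixed smooth cutoff, we may assume that $g$ vanishes near the boundary of $\mathcal K$. Let $1_s(\xi)$ be the indicator that $s\le\xi$ in every coordinate. Then
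$$g(\xi)=\int_{\mathcal K}1_s(\xi)\,\partial_1\cdots\partial_{p+2}\,g(s)\,ds.$$
The first claim follows with $\Delta(W)=\int_{\mathcal K}|\nu_W(1_s)|\,ds$. By Minkowski's inequality, it is enough to prove the moment bounds for $\nu_V(1_s)=\sum_i\eta_i$ and $\nu_W(1_{s'})=\sum_i\eta_i'$. These are sums of independent, centred contributions from the subjects.

Put $\sigma_i=\kappa^2\sum_k1_{Q^*}(X_{ik})(1+|\epsilon_{ik}|)$, so that $|\eta_i'|\le C(\sigma_i+E\sigma_i)$. In both cases of R.5, we have $E[(1+\epsilon^2)1\{X,X'\in Q^*\}]\le Ch^2/EN$. Hence
$$\sum_iE\sigma_i^2\le C\kappa^4\Big(Mh^2+\frac{h^2}{EN}\sum_iN_i^2\Big)\le C\kappa^2, \tag{D.1}$$
which proves the first moment bound.

For the second, expanding the product gives
$$E\Big\{\Big(\sum_i\eta_i\Big)^2\Big(\sum_i\eta_i'\Big)^2\Big\}\le3\sum_iE\eta_i^2\sum_iE\eta_i'^2+\sum_iE\eta_i^2\eta_i'^2.$$
The first term on the right is $O(\kappa^4)$.

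Let $n_i$ be the number of times of subject $i$ that fall in the time window of $Q^*$, so that $|\eta_i|\le C\kappa^2(n_i+N_ih)$. Given any two observations of the subject, $n_i$ is at most $2$ plus a binomial variable with mean $O(N_ih)$. Since $N_i\le CM/\sqrt n$, the conditional second moment of $\eta_i$ is at most $C\kappa^4(1+N_ih)^2\le C\lambda^2$.

Expanding $\sigma_i^2$ over pairs of observations now gives $E\eta_i^2\eta_i'^2\le C\lambda^2E\sigma_i^2$. The result follows from (D.1) and $\kappa\le\lambda$. ∎
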